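\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\bfC}{\mathbf{C}}
\newcommand{\vN}{\mathbf{vN}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\Gen}{\mathrm{Gen}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\BK}{\calB\,\#\,\calK}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
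\newtheorem{rmk}[thm]{Remark}
\newtheorem{rmks}[thm]{Remarks}

\begin{document}

\title[Length and internalization]{The Length of a Double Category and the Internalization of a Bicategory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{double categories, bicategories, framed bicategories, globularly generated double categories, length, internalizations, companions, von Neumann algebras}

\begin{abstract}
This paper determines the possible lengths of double categories and solves the internalization problem for decorated bicategories.
It shows that the length never exceeds two and that the framed bicategory of finite-dimensional $C^*$-algebras has length two, which disproves Orendain's conjecture that framed bicategories have length one.
It also shows that von Neumann algebras, normal homomorphisms and Hilbert bimodules fit into a double category, but not into a framed bicategory.
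\end{abstract}

\maketitle

\section{Introduction}

Many mathematical objects come with two kinds of morphisms.
Rings are related by homomorphisms and by bimodules, and categories are related by functors and by profunctors.
The morphisms of the first kind form a category and those of the second kind form a bicategory.
A double category contains both, as its vertical and its horizontal arrows, together with square cells that relate them.
In these two examples one can moreover restrict a horizontal arrow along vertical arrows.
Double categories with this property are the framed bicategories of Shulman \cite{Shul}, which are closely related to the equipments of Wood \cite{Wood}.

Sometimes the category and the bicategory are available while the cells are not.
For instance, von Neumann algebras form a category with normal homomorphisms, and they form a bicategory with Hilbert bimodules and Connes fusion \cite{Brouwer}.
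The horizontal identity on an algebra $A$ is its standard form $L^2A$, and a general homomorphism $A\to B$ does not come with a map $L^2A\to L^2B$.
Bartels, Douglas and Henriques \cite{BDH} constructed such maps for homomorphisms of finite index between algebras with finite-dimensional centres.

Orendain has studied this situation in general in a series of papers \cite{O1,O2,O3,O4}.
He calls a category $\bfC$ and a bicategory $\calB$ with the same objects a \emph{decorated bicategory}.
An \emph{internalization} of $(\bfC,\calB)$ is a double category with vertical category $\bfC$ and horizontal bicategory $\calB$, and the \emph{internalization problem} asks when there is one.
The free construction of \cite{O2} gives an internalization whenever it creates no new 2-cells, and this takes care of von Neumann factors.
Orendain and Maldonado \cite{OM} construct one when the monoids of endomorphisms of the identity arrows of $\calB$ extend to a covariant or a contravariant functor on $\bfC$.
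For arbitrary von Neumann algebras existence is listed as unknown in the introduction of \cite{O4}, which also raises the problem of deciding when there is a framed internalization.

Every internalization has to contain the 2-cells of $\calB$, the horizontal identity cells on the arrows of $\bfC$, and everything that can be pasted from these.
The \emph{length} of a double category, introduced in \cite{O1}, counts how many rounds of vertical composition, alternating with rounds of horizontal composition, are needed to produce all these pastings.
Length one means that vertical composition is enough.
The framed bicategories of bimodules, relations, profunctors and bordisms have length one, and Orendain conjectured in \cite{O4} that every framed bicategory has length one.
He proved this when all horizontal identity cells are cartesian, and when they are all opcartesian.

In this paper we treat both questions by passing to the vertical 2-category of a double category.
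We call an endomorphism of an identity arrow in a 2-category a \emph{scalar}.
If we factor an arrow $f$ and insert a scalar at each object along the way, we obtain an endomorphism of $f$, which we call a \emph{column}.
It turns out that the length sees only the columns.

\begin{thm}\label{intro-length}
Every double category has length one or two.
It has length one if and only if, in its vertical 2-category, the product of any two columns on the same arrow is again a column.
\end{thm}

It is stated in \cite{O3} (see also \cite{OM}) that there are double categories of arbitrarily large and of infinite length.
Theorem \ref{intro-length} shows that this is not so for the filtration defined in those papers, which we recall in Definition \ref{length}.
So the example of length greater than one in \cite[Example 4.1]{O2} is already extremal.

The criterion in this theorem does not refer to restrictions of horizontal arrows, and we will see that these have no influence on the length.
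For finite-dimensional $C^*$-algebras the columns are the normal elements of relative commutants, and a product of normal matrices need not be normal.
This gives a counterexample to the conjecture.
We can also say exactly over which vertical categories the conjecture holds.
A category is \emph{equidivisible} when any two factorizations of an arrow have a common refinement (see Definition \ref{equidiv}).

\begin{thm}\label{intro-framed}
The framed bicategory of finite-dimensional $C^*$-algebras, unital $*$-homomorphisms and bimodules has length two.
For a category $\bfC$, all framed bicategories with vertical category $\bfC$ have length one if and only if $\bfC$ is equidivisible.
\end{thm}

The description of cells that leads to Theorem \ref{intro-length} can also be read backwards, as a recipe for gluing a bicategory to a 2-category along their scalars.
This reduces the internalization problem to a question about 2-categories with prescribed scalars, and for that question the obvious obstruction is the only one.
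We write $Z(A)$ for the monoid of endomorphisms of the identity arrow on $A$ in $\calB$.

\begin{thm}\label{intro-intern}
A decorated bicategory $(\bfC,\calB)$ has an internalization if and only if the monoids $Z(A)$ and $Z(B)$ are isomorphic whenever $A$ and $B$ are isomorphic in $\bfC$.
In that case it has an internalization of length one.
\end{thm}

For von Neumann algebras we obtain an answer to both forms of the existence question.

\begin{thm}\label{intro-vN}
There is a double category whose vertical category consists of all von Neumann algebras and all normal unital $*$-homomorphisms, and whose horizontal bicategory consists of Hilbert bimodules with Connes fusion.
No such double category is a framed bicategory.
\end{thm}

As in the case of factors in \cite{O2}, the new cells of this double category are formal expressions rather than operators between Hilbert spaces.

The paper has the following structure.
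Section \ref{background} recalls double categories, framed bicategories and the definition of length.
In Section \ref{columns} we introduce columns and prove Theorem \ref{intro-length}, and in Section \ref{two} we prove Theorem \ref{intro-framed}.
Section \ref{gluing} describes the double category $\BK$ obtained by gluing a bicategory $\calB$ to a 2-category $\calK$.
We use it in Section \ref{intern} to prove Theorems \ref{intro-intern} and \ref{intro-vN}.
We end with some open questions in Section \ref{conc}.

\section{Double categories and length}\label{background}

This section fixes our notation and collects the standard facts that we need; see \cite{GP,Shul} for details.
All categories are taken to be small with respect to a suitable universe.

\subsection{Double categories}
Our double categories are strict in the vertical direction and weak in the horizontal direction.
So a \emph{double category} $\bbD$ consists of categories $\bbD_0$ and $\bbD_1$ with functors
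$$
L,R\colon\bbD_1\to\bbD_0,\qquad U\colon\bbD_0\to\bbD_1,\qquad \odot\colon\bbD_1\times_{\bbD_0}\bbD_1\to\bbD_1,
$$
such that $LU=RU=1$, $L(\varphi\odot\psi)=L\varphi$ and $R(\varphi\odot\psi)=R\psi$, together with natural isomorphisms
$$
a\colon (M\odot N)\odot P\to M\odot(N\odot P),\qquad \lambda\colon U_A\odot M\to M,\qquad \rho\colon M\odot U_B\to M.
$$
These are sent to identities by $L$ and $R$ and satisfy the pentagon and triangle axioms.
We call $\bbD_0$ the \emph{vertical category}.
The objects of $\bbD_1$ are the \emph{horizontal arrows} and its arrows are the \emph{cells}.
A cell $\varphi\colon M\to N$ with \emph{sides} $L\varphi=f$ and $R\varphi=g$ is drawn as
$$
\xymatrix{
A\ar[r]^{M}\ar[d]|\bullet_{f}\ar@{}[dr]|{\varphi} & A'\ar[d]|\bullet^{g}
\\
B\ar[r]_{N} & B'.
}
$$
We write $gf$ for composition in $\bbD_0$, and $\psi\cdot\varphi$ for composition in $\bbD_1$, where $\varphi$ is the upper cell.
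The cells $U_f$ are the \emph{unit cells}.

A cell is \emph{globular} when both of its sides are identities.
The objects, horizontal arrows and globular cells form the \emph{horizontal bicategory} $\calH\bbD$.
We use the symbols $U_A$, $\odot$ and $\cdot$ in the same way for an arbitrary bicategory $\calB$.
In any bicategory we have $\lambda_{U_A}=\rho_{U_A}$, and we denote this isomorphism by
$$
u_A\colon U_A\odot U_A\to U_A.
$$
The triangle axiom gives
\begin{equation}\label{triangle}
u_A\cdot(u_A\odot 1)=u_A\cdot(1\odot u_A)\cdot a.
\end{equation}
The 2-cells $U_A\to U_A$ are the \emph{scalars} of $\calB$ at $A$.
They form a commutative monoid $Z(A)$, which is denoted by $\pi_2(\calB,A)$ in \cite{OM,O4}.
By naturality of $\lambda$ and $\rho$, any two scalars at $A$ satisfy
\begin{equation}\label{EH}
u_A\cdot(z\odot z')=z\cdot z'\cdot u_A.
\end{equation}

\subsection{The vertical 2-category}
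Let $\calK$ be a strict 2-category.
We will only be concerned with its endomorphism 2-cells.
For an arrow $f$ we write $K(f)$ for the monoid of 2-cells $f\Rightarrow f$, with multiplication $\star$ and unit $U_f$.
Composition along objects gives maps
$$
K(g)\times K(f)\to K(gf),\qquad (\tau,\sigma)\mapsto\tau\cdot\sigma,
$$
which are associative and unital and satisfy $U_g\cdot U_f=U_{gf}$ and the interchange law
\begin{equation}\label{interchange}
(\tau\star\tau')\cdot(\sigma\star\sigma')=(\tau\cdot\sigma)\star(\tau'\cdot\sigma').
\end{equation}
The elements of $K(1_A)$ are the \emph{scalars} of $\calK$ at $A$.
On scalars the operations $\star$ and $\cdot$ agree and are commutative.

Every double category $\bbD$ has a \emph{vertical 2-category} $\calV\bbD$, with underlying category $\bbD_0$.
For $f,g\colon A\to B$, its 2-cells $f\Rightarrow g$ are the cells $U_A\to U_B$ with sides $f$ and $g$.
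The operation $\cdot$ is vertical composition of cells, and
$$
\sigma\star\sigma'=u_B\cdot(\sigma\odot\sigma')\cdot u_A^{-1}.
$$
Note that $\calV\bbD$ and $\calH\bbD$ have the same scalars.

\subsection{Framed bicategories}\label{framed}
A double category is a \emph{framed bicategory} when the functor $(L,R)\colon\bbD_1\to\bbD_0\times\bbD_0$ is a fibration.
This functor is then also an opfibration \cite[Theorem 4.1]{Shul}.
In a framed bicategory each vertical arrow $f\colon A\to B$ has a \emph{companion} $f_*$, which is a horizontal arrow from $A$ to $B$, and a \emph{conjoint} $f^*$, which is a horizontal arrow from $B$ to $A$.
We need two of their properties \cite[Sections 4 and 5]{Shul}.
\begin{enumerate}
\item There are globular isomorphisms $(1_A)_*\cong U_A$ and $(gf)_*\cong f_*\odot g_*$.
\item There are globular cells $\eta\colon U_A\to f_*\odot f^*$ and $\varepsilon\colon f^*\odot f_*\to U_B$ which satisfy the triangle identities of an adjunction.
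\end{enumerate}

\subsection{Length and internalizations}
The following notions are due to Orendain \cite{O1}; see also \cite[Section 2.4]{OM}.

\begin{dfn}\label{length}
Let $\bbD$ be a double category.
\begin{enumerate}
\item The \emph{globularly generated piece} $\gamma\bbD$ is the smallest sub double category of $\bbD$ that contains all globular cells and all unit cells.
We call $\bbD$ \emph{globularly generated} when $\gamma\bbD=\bbD$.
\item Let $V^1$ be the closure of the class of globular cells and unit cells under vertical composition.
For $k\ge 1$, let $H^k$ be the closure of $V^k$ under horizontal composition, and let $V^{k+1}$ be the closure of $H^k$ under vertical composition.
The union of the classes $V^k$ is the class of cells of $\gamma\bbD$.
\item The \emph{length} of $\bbD$ is the least $k\geq 1$ such that $V^k$ contains all cells of $\gamma\bbD$.
It is infinite if there is no such $k$.
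\end{enumerate}
\end{dfn}

\begin{dfn}
A \emph{decorated bicategory} $(\bfC,\calB)$ consists of a category $\bfC$ and a bicategory $\calB$ with the same objects.
An \emph{internalization} of $(\bfC,\calB)$ is a double category $\bbD$ with $\bbD_0=\bfC$ and $\calH\bbD=\calB$.
\end{dfn}

\section{Columns and length}\label{columns}

We now describe the cells of $\gamma\bbD$ in terms of the vertical 2-category.
We first define columns in an arbitrary 2-category.
Then we give a normal form for cells, from which Theorem \ref{intro-length} follows, and finally we show how the criterion accounts for familiar examples of length one.

\subsection{Columns}

\begin{dfn}
Let $f$ be an arrow in a 2-category $\calK$.
A \emph{column} on $f$ is a 2-cell of the form
\begin{equation}\label{column}
z_n\cdot U_{f_n}\cdot z_{n-1}\cdots z_1\cdot U_{f_1}\cdot z_0,
\end{equation}
where $n\ge 1$, the arrows $f_i\colon A_{i-1}\to A_i$ have composite $f$, and $z_i$ is a scalar at $A_i$.
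We write $\Col(f)$ for the set of columns on $f$, and $\Gen(f)$ for the submonoid of $K(f)$ that it generates.
\end{dfn}

Scalars and identity 2-cells are columns, and $\tau\cdot\sigma$ is a column whenever $\sigma$ and $\tau$ are columns.
Given the data in (\ref{column}), we will write
$$
q_i=f_i\cdots f_1\colon A_0\to A_i\qquad\mbox{and}\qquad p_i=f_n\cdots f_{i+1}\colon A_i\to A_n,
$$
so that $f=p_iq_i$.
By the interchange law, the column (\ref{column}) is equal to
\begin{equation}\label{whiskered}
(U_{p_0}\cdot z_0\cdot U_{q_0})\star(U_{p_1}\cdot z_1\cdot U_{q_1})\star\cdots\star(U_{p_n}\cdot z_n\cdot U_{q_n}).
\end{equation}

The next lemma is the reason that the filtration in Definition \ref{length} stops so early.

\begin{lma}\label{genclosed}
If $\sigma\in\Gen(f)$ and $\tau\in\Gen(g)$, with $f$ and $g$ composable, then $\tau\cdot\sigma\in\Gen(gf)$.
\end{lma}

\begin{proof}
By adding factors $U_f$ or $U_g$ we can write $\sigma=\sigma_1\star\cdots\star\sigma_k$ and $\tau=\tau_1\star\cdots\star\tau_k$ as products of the same number of columns.
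By (\ref{interchange}),
$$
\tau\cdot\sigma=(\tau_1\cdot\sigma_1)\star\cdots\star(\tau_k\cdot\sigma_k),
$$
and each factor on the right is a column.
\end{proof}

\subsection{A normal form for cells}
For a double category $\bbD$, columns will always be taken in $\calV\bbD$.
The first part of the following proposition is essentially \cite[Lemma 4.6]{O1}.

\begin{prop}\label{normalform}
Let $\varphi$ be a cell of a double category $\bbD$, and suppose that $\varphi$ is not globular.
\begin{enumerate}
\item The cell $\varphi$ is in $V^1$ if and only if $\varphi=\beta\cdot\sigma\cdot\alpha$, where $\alpha$ and $\beta$ are globular and $\sigma\in\Col(f)$ for some $f$.
\item The cell $\varphi$ is in $\gamma\bbD$ if and only if $\varphi=\beta\cdot\sigma\cdot\alpha$, where $\alpha$ and $\beta$ are globular and $\sigma\in\Gen(f)$ for some $f$.
In that case $\varphi$ is in $V^2$.
\end{enumerate}
\end{prop}

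\begin{proof}
It is clear that cells of the form in the first part are in $V^1$.
Conversely, suppose that $\varphi$ is a vertical composite of globular cells and unit cells.
Since $\varphi$ is not globular, at least one unit cell occurs.
After composing adjacent globular cells and inserting identity cells we have
$$
\varphi=\beta\cdot U_{f_n}\cdot z_{n-1}\cdots z_1\cdot U_{f_1}\cdot\alpha,
$$
with $\alpha$, $\beta$ and all $z_i$ globular.
Each $z_i$ lies between two unit cells, so it is a scalar.
This proves the first part.

For the second part, let $\calN$ be the class consisting of the globular cells and the cells $\beta\cdot\sigma\cdot\alpha$ with $\alpha$, $\beta$ globular and $\sigma\in\Gen(f)$ for some $f$.
This class contains the unit cells, and it is closed under vertical composition with globular cells.
For two vertically composable cells of the second kind we have
\begin{equation}\label{vertformula}
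(\beta'\cdot\tau\cdot\alpha')\cdot(\beta\cdot\sigma\cdot\alpha)=\beta'\cdot\bigl(\tau\cdot(\alpha'\cdot\beta)\cdot\sigma\bigr)\cdot\alpha.
\end{equation}
Here $\alpha'\cdot\beta$ is a scalar, so this composite is in $\calN$ by Lemma \ref{genclosed}.

Now consider two horizontally composable cells in $\calN$.
If their common side is an identity, then both are globular, because a cell of the second kind has equal sides.
So their composite is globular.
Otherwise both are of the second kind, for the same arrow $f\colon A\to B$, and
\begin{equation}\label{horformula}
(\beta\cdot\sigma\cdot\alpha)\odot(\beta'\cdot\sigma'\cdot\alpha')
=\bigl((\beta\odot\beta')\cdot u_B^{-1}\bigr)\cdot(\sigma\star\sigma')\cdot\bigl(u_A\cdot(\alpha\odot\alpha')\bigr)
\end{equation}
is in $\calN$.
So $\calN$ contains all cells of $\gamma\bbD$.

It remains to show that $\calN\subseteq V^2$.
Let $\sigma_1,\ldots,\sigma_k$ be columns on $f$.
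By induction on $k$, using the definition of $\star$ and the functoriality of $\odot$, there are globular cells $\theta$ and $\theta'$ such that
$$
\sigma_1\star\cdots\star\sigma_k=\theta'\cdot\bigl(\sigma_1\odot(\sigma_2\odot(\cdots\odot\sigma_k))\bigr)\cdot\theta.
$$
The middle cell is in $H^1$, since columns are in $V^1$.
Globular cells are in $H^1$ as well.
So every cell in $\calN$ is a vertical composite of cells in $H^1$.
\end{proof}

We can now prove Theorem \ref{intro-length}, in the following form.

\begin{thm}\label{criterion}
A double category $\bbD$ has length at most two.
It has length one if and only if $\Gen(f)=\Col(f)$ for every vertical arrow $f$.
In particular, the length of $\bbD$ depends only on $\calV\bbD$.
\end{thm}

\begin{proof}
Globular cells are in $V^1$.
So Proposition \ref{normalform} shows that the length is at most two, and that it is one if $\Gen(f)=\Col(f)$ for all $f$.

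Conversely, suppose that $\bbD$ has length one, and let $\sigma\in\Gen(f)$ with $f\colon A\to B$.
If $f$ is an identity, then $\sigma$ is a scalar and hence a column.
Otherwise $\sigma$ is a cell of $\gamma\bbD$ which is not globular, so $\sigma=\beta\cdot\sigma'\cdot\alpha$ with $\alpha$, $\beta$ globular and $\sigma'$ a column.
Both $\sigma$ and $\sigma'$ are cells $U_A\to U_B$.
So $\alpha$ and $\beta$ are scalars, and $\sigma$ is a column.
\end{proof}

\subsection{Double categories of length one}
The simplest way to meet the criterion is for all endomorphism 2-cells to be columns.
The first case of the following corollary is the main result of \cite{O4}.
In the second case we view the monoid $\NN$ as a category with one object.

\begin{cor}\label{lengthone}
A double category $\bbD$ has length one in each of the following cases.
\begin{enumerate}
\item All unit cells are cartesian, or all unit cells are opcartesian, for the functor $(L,R)$.
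\item The 2-category $\calV\bbD$ has powers by $\NN$, or it has copowers by $\NN$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $\sigma\colon f\Rightarrow f$ be a 2-cell of $\calV\bbD$, with $f\colon A\to B$.
We show that it is a column.
If $U_f$ is cartesian, then $\sigma=U_f\cdot z$ for a globular cell $z\colon U_A\to U_A$.
If $U_f$ is opcartesian, then $\sigma=z\cdot U_f$ for a scalar $z$ at $B$.

A power of $B$ by $\NN$ is an arrow $p\colon P\to B$ with a 2-cell $\pi\colon p\Rightarrow p$ that induces isomorphisms of categories
$$
\calV\bbD(X,P)\cong[\NN,\calV\bbD(X,B)]
$$
for all objects $X$.
The pair $(f,\sigma)$ corresponds to an arrow $q\colon A\to P$ with $pq=f$ and $\pi\cdot U_q=\sigma$.
The object $(p,\pi)$ of $[\NN,\calV\bbD(P,B)]$ corresponds to $1_P$, so its endomorphism $\pi$ corresponds to a scalar $z$ at $P$ with $U_p\cdot z=\pi$.
Hence $\sigma=U_p\cdot z\cdot U_q$.
The argument for copowers is dual.
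\end{proof}

\begin{eg}
For categories and profunctors, the power of $B$ by $\NN$ is the category of endomorphisms in $B$.
For rings and bimodules, the copower of $A$ by $\NN$ is the polynomial ring $A[t]$.
So these two framed bicategories have length one because of a limit or a colimit in the vertical direction.
This suggests that we look for counterexamples among classes of algebras that are not closed under forming polynomial rings.
\end{eg}

\section{Framed bicategories of length two}\label{two}

This section contains the proof of Theorem \ref{intro-framed}.
We start with the concrete counterexample.
After that we give a general way to build 2-categories, and framed bicategories from them, and we use this to find the vertical categories that force the length to be one.

\subsection{Finite-dimensional $C^*$-algebras}\label{cstar}
Let $\bbF$ be the following double category.
Its objects are the finite-dimensional $C^*$-algebras and its vertical arrows are the unital $*$-homomorphisms.
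Its horizontal arrows are the finite-dimensional complex bimodules, composed by tensor product, with $U_A=A$.
A cell $M\to N$ with sides $f$ and $g$ is a linear map $\varphi$ such that $\varphi(xmy)=f(x)\varphi(m)g(y)$.
Restriction of scalars provides cartesian cells, so $\bbF$ is a framed bicategory.

For $f\colon A\to B$, a cell $U_A\to U_B$ with both sides equal to $f$ is determined by its value at $1$.
This identifies the monoid of such cells with the relative commutant,
\begin{equation}\label{commutant}
K(f)=\{x\in B\mid xf(y)=f(y)x\mbox{ for all }y\in A\}.
\end{equation}
For $x,x'\in K(f)$ and $y\in K(g)$ the operations are
\begin{equation}\label{commutantops}
x\star x'=xx',\qquad y\cdot x=y\,g(x),\qquad U_f=1.
\end{equation}
In particular, the scalars at $A$ are the elements of the centre of $A$.

\begin{thm}\label{counterexample}
For an arrow $f$ of $\bbF$, the set $\Col(f)$ consists of the normal elements of $K(f)$, and $\Gen(f)=K(f)$.
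The framed bicategory $\bbF$ has length two.
\end{thm}

\begin{proof}
By (\ref{whiskered}), the column (\ref{column}) is the product $p_0(z_0)p_1(z_1)\cdots p_n(z_n)$ in $B$.
Let $C_i\subseteq B$ be the image under $p_i$ of the centre of $A_i$.
This is a commutative $*$-subalgebra which commutes with $p_i(A_i)$.
For $i\le j$ we have $C_i\subseteq p_i(A_i)\subseteq p_j(A_j)$, so $C_i$ commutes with $C_j$.
Hence the $C_i$ generate a commutative $*$-subalgebra of $B$.
The column lies in this subalgebra, so it is normal.

Conversely, let $x\in K(f)$ be normal.
Since $f(A)$ is closed under adjoints, $x^*$ commutes with $f(A)$ too.
So $x$ is central in the $*$-subalgebra $D$ generated by $f(A)$ and $x$.
We can factor $f$ as $pq$, with $q\colon A\to D$ and $p\colon D\to B$ the inclusion, and then $x=U_p\cdot x\cdot U_q$ is a column.

By the polar decomposition, every element of the finite-dimensional $C^*$-algebra $K(f)$ is the product of a unitary and a positive element.
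So $\Gen(f)=K(f)$.
Finally, for the unit map $f\colon\CC\to\Mat_2(\CC)$ the monoid $K(f)$ is all of $\Mat_2(\CC)$, and
\begin{equation}\label{matrices}
x_1x_2=\begin{pmatrix}0&1\\1&0\end{pmatrix}\begin{pmatrix}0&0\\0&1\end{pmatrix}=\begin{pmatrix}0&1\\0&0\end{pmatrix}
\end{equation}
is a product of two normal matrices $x_1$ and $x_2$ which is not normal.
So the length is two by Theorem \ref{criterion}.
\end{proof}

Write $D_i$ for the algebra spanned by $1$ and $x_i$.
The cell that we have just found is, up to the isomorphisms $u$, the horizontal composite
$$
\xymatrix@R=1.6em{
\CC\ar@{=}[r]\ar[d]|\bullet\ar@{}[dr]|{U} & \CC\ar[d]|\bullet & \CC\ar@{=}[r]\ar[d]|\bullet\ar@{}[dr]|{U} & \CC\ar[d]|\bullet
\\
D_1\ar@{=}[r]\ar@{=}[d]\ar@{}[dr]|{x_1} & D_1\ar@{=}[d]\ar@{}[dr]|{\textstyle\odot} & D_2\ar@{=}[r]\ar@{=}[d]\ar@{}[dr]|{x_2} & D_2\ar@{=}[d]
\\
D_1\ar@{=}[r]\ar[d]|\bullet\ar@{}[dr]|{U} & D_1\ar[d]|\bullet & D_2\ar@{=}[r]\ar[d]|\bullet\ar@{}[dr]|{U} & D_2\ar[d]|\bullet
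\\
\Mat_2(\CC)\ar@{=}[r] & \Mat_2(\CC) & \Mat_2(\CC)\ar@{=}[r] & \Mat_2(\CC).
}
$$
It cannot be cut into horizontal layers that are globular cells or unit cells.

\begin{rmk}
The involution is not essential.
Consider the framed bicategory of finite-dimensional semisimple complex algebras, unital homomorphisms and bimodules.
Here the algebras $C_i$ in the proof above are spanned by commuting idempotents, so every column on $\CC\to\Mat_2(\CC)$ is a diagonalizable matrix.
The matrices $x_1$ and $x_2$ are still columns and their product is not diagonalizable.
So this framed bicategory also has length two.
\end{rmk}

\subsection{Natural systems}
The following is the notion of natural system of Baues and Wirsching \cite{BW}, with commutative monoids in the place of abelian groups.

\begin{dfn}
A \emph{natural system} on a category $\bfC$ consists of a commutative monoid $K(f)$, written additively, for each arrow $f$, and homomorphisms
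$$
w_{g,h}\colon K(f)\to K(gfh)
$$
for all composable $g$, $f$, $h$, such that $w_{1,1}$ is the identity and $w_{g',h'}\,w_{g,h}=w_{g'g,hh'}$.
\end{dfn}

A natural system determines a 2-category $\calK$ with underlying category $\bfC$.
The 2-cells $f\Rightarrow f$ are the elements of $K(f)$ and there are no others.
For $\sigma,\sigma'\in K(f)$ and $\tau\in K(g)$ we put
$$
\sigma\star\sigma'=\sigma+\sigma',\qquad U_f=0,\qquad \tau\cdot\sigma=w_{1,f}(\tau)+w_{g,1}(\sigma).
$$
Both ways of composing $\sigma\in K(f)$, $\tau\in K(g)$ and $\upsilon\in K(h)$ give $w_{1,gf}(\upsilon)+w_{h,f}(\tau)+w_{hg,1}(\sigma)$.
The unit laws are clear, and the interchange law holds because the monoids are commutative.
By (\ref{whiskered}), the column (\ref{column}) in this 2-category is
\begin{equation}\label{columnsum}
\sum_{i=0}^n w_{p_i,q_i}(z_i).
\end{equation}

To turn such 2-categories into framed bicategories we use the Yoneda embedding.

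\begin{lma}\label{realize}
Every 2-category $\calK$ is isomorphic to the vertical 2-category of a framed bicategory.
\end{lma}

\begin{proof}
Let $\bfC$ be the underlying category of $\calK$ and let $\calE$ be the category of presheaves on $\bfC$.
Since $\calE$ has pullbacks and coequalizers that are stable under pullback, the internal categories, functors and profunctors in $\calE$ form a framed bicategory \cite[Section 11]{Shul}.
A cell between identity profunctors is determined by its values on identity arrows, and this identifies such cells with internal natural transformations.

For an object $A$, the functor $X\mapsto\calK(X,A)$ from $\bfC^{\mathrm{op}}$ to categories is an internal category $yA$ in $\calE$.
Its object of objects is $\bfC(-,A)$.
Composition with $f\colon A\to B$ gives an internal functor $yf\colon yA\to yB$, functorially in $f$.
Let $\bbD$ be the double category with vertical category $\bfC$, whose horizontal arrows from $A$ to $B$ are the internal profunctors from $yA$ to $yB$, and whose cells with sides $f$ and $g$ are those with sides $yf$ and $yg$.
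It inherits cartesian cells, so it is a framed bicategory.

By the Yoneda lemma, an internal natural transformation $yf\Rightarrow yg$ is determined by its component at $1_A$, which is a 2-cell $\theta\colon f\Rightarrow g$ in $\calK$.
Its component at $h\colon X\to A$ is then $\theta\cdot U_h$.
For any $\theta$ these components are natural, by the interchange law in $\calK$.
This bijection preserves identities and both compositions, so $\calV\bbD\cong\calK$.
\end{proof}

\subsection{Equidivisible categories}
The next definition is the version for categories of a standard condition on semigroups \cite{MS}.

\begin{dfn}\label{equidiv}
Two factorizations $pq=p'q'$ of an arrow are \emph{comparable} if there is an arrow $k$ such that either $q'=kq$ and $p=p'k$, or $q=kq'$ and $p'=pk$.
A category is \emph{equidivisible} if any two factorizations of the same arrow are comparable.
\end{dfn}

Groupoids, free categories and linear orders are equidivisible.
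The commutative square, considered as a poset with four elements, is not.

\begin{thm}\label{equidivthm}
For a category $\bfC$ the following are equivalent:
\begin{enumerate}
\item $\bfC$ is equidivisible;
\item every double category with vertical category $\bfC$ has length one;
\item every framed bicategory with vertical category $\bfC$ has length one.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose that $\bfC$ is equidivisible and that $\bbD_0=\bfC$.
We first show that for any factorization $f=pq$, each column $\sigma$ on $f$ can be written as $\sigma''\cdot\sigma'$ with $\sigma'\in\Col(q)$ and $\sigma''\in\Col(p)$.
We use induction on the number $n$ in (\ref{column}).
If $n=1$, then $\sigma=(z_1\cdot U_p)\cdot(U_q\cdot z_0)$.
If $n>1$, then $\sigma=\tau\cdot U_{f_1}\cdot z_0$, where $\tau$ is a column on $p_1$ with $n-1$ arrows.
The factorizations $pq$ and $p_1f_1$ are comparable.
If $f_1=kq$ and $p=p_1k$, then
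$$
\sigma=(\tau\cdot U_k)\cdot(U_q\cdot z_0).
$$
If $q=kf_1$ and $p_1=pk$, then by induction $\tau=\tau''\cdot\tau'$ with $\tau'\in\Col(k)$ and $\tau''\in\Col(p)$, so that
$$
\sigma=\tau''\cdot(\tau'\cdot U_{f_1}\cdot z_0).
$$
This proves the claim.

Now let $z$ be a scalar at the codomain of $q$.
By the interchange law,
$$
\sigma\star(U_p\cdot z\cdot U_q)=\sigma''\cdot z\cdot\sigma',
$$
and this is a column.
By (\ref{whiskered}), the cells of the form $U_p\cdot z\cdot U_q$ generate $\Gen(f)$.
So $\Gen(f)=\Col(f)$, and $\bbD$ has length one by Theorem \ref{criterion}.
Thus (1) implies (2), and (2) obviously implies (3).

To show that (3) implies (1), let $K(f)$ be the free commutative monoid on the set of pairs $(p,q)$ with $pq=f$.
With $w_{g,h}(p,q)=(gp,qh)$ this is a natural system on $\bfC$.
By Lemma \ref{realize} its 2-category is the vertical 2-category of a framed bicategory, which has length one by (3).

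Let $(p,q)$ and $(p',q')$ be two factorizations of $f$.
Both are columns, since $(p,q)=w_{p,q}(1,1)$.
By Theorem \ref{criterion} their sum is a column as well, so it has the form (\ref{columnsum}).
Each scalar $z_i$ is a sum of pairs $(r,s)$ with $rs=1_{A_i}$.
Since $K(f)$ is free, there are indices $i$ and $j$ and arrows $r,s,r',s'$ with $rs=1_{A_i}$ and $r's'=1_{A_j}$ such that
$$
(p,q)=(p_ir,\,sq_i)\qquad\mbox{and}\qquad (p',q')=(p_jr',\,s'q_j).
$$
By symmetry we may assume that $i\le j$.
The arrow $l=f_j\cdots f_{i+1}$ satisfies $q_j=lq_i$ and $p_i=p_jl$.
Put $k=s'lr$.
Then
$$
kq=s'lrsq_i=s'q_j=q'\qquad\mbox{and}\qquad p'k=p_jr's'lr=p_ir=p.
$$
So the two factorizations are comparable.
\end{proof}

Together, Theorems \ref{counterexample} and \ref{equidivthm} give Theorem \ref{intro-framed}.
Note that the second of these produces a framed bicategory of length two whose vertical category is the commutative square.

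\section{The construction of $\BK$}\label{gluing}

Proposition \ref{normalform} expresses the cells of $\gamma\bbD$ in terms of $\calH\bbD$ and $\calV\bbD$, and the formulas (\ref{vertformula}) and (\ref{horformula}) tell us how they compose.
In this section we take these formulas as definitions.
The idea of using triples as cells comes from \cite{OM}, where the middle entry of a triple is a vertical arrow.
Here it will be an arbitrary endomorphism 2-cell of that arrow.

\subsection{The construction}
Let $\calB$ be a bicategory and let $\calK$ be a 2-category with the same objects and with underlying category $\bfC$.
Suppose that for each object $A$ we are given an isomorphism between the monoid $K(1_A)$ of scalars of $\calK$ and the monoid $Z(A)$ of scalars of $\calB$.
We use it to identify the two.
The double category $\BK$ has the following data.
\begin{itemize}
\item Its \emph{vertical category} is $\bfC$.
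\item Its \emph{horizontal arrows} and \emph{globular cells} are the arrows and 2-cells of $\calB$.
\item Let $f\colon A\to B$ be an arrow of $\bfC$ which is not an identity, and let $M\colon A\to A$ and $N\colon B\to B$ be arrows of $\calB$.
A \emph{cell} $M\to N$ with both sides equal to $f$ is an equivalence class $[\beta,\sigma,\alpha]$ of triples, where $\alpha\colon M\to U_A$ and $\beta\colon U_B\to N$ are 2-cells of $\calB$ and $\sigma\in K(f)$.
The equivalence relation is generated by
\begin{equation}\label{relations}
[\beta,\sigma\cdot z,\alpha]=[\beta,\sigma,z\cdot\alpha]\qquad\mbox{and}\qquad[\beta,z'\cdot\sigma,\alpha]=[\beta\cdot z',\sigma,\alpha]
\end{equation}
for $z\in Z(A)$ and $z'\in Z(B)$.
\end{itemize}
There are no other cells.

It is convenient to use the same notation when $f=1_A$.
In that case $\sigma$ is a scalar, and we define $[\beta,\sigma,\alpha]$ to be the globular cell $\beta\cdot\sigma\cdot\alpha$.
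The relations (\ref{relations}) then still hold.
We will refer to $[\beta,\sigma,\alpha]$ as a \emph{bracket over} $f$, whether $f$ is an identity or not.

\subsection{Composition}
Globular cells are composed as in $\calB$, and the constraints $a$, $\lambda$ and $\rho$ are those of $\calB$.
The unit cell on $f$ is $[1,U_f,1]$.
For a globular cell $\theta$ and brackets over arrows that are not identities we define
\begin{gather}
\theta\cdot[\beta,\sigma,\alpha]=[\theta\cdot\beta,\sigma,\alpha],\qquad [\beta,\sigma,\alpha]\cdot\theta=[\beta,\sigma,\alpha\cdot\theta],\label{V1}\\
[\beta',\tau,\alpha']\cdot[\beta,\sigma,\alpha]=[\beta',\,\tau\cdot(\alpha'\cdot\beta)\cdot\sigma,\,\alpha],\label{V2}\\
[\beta,\sigma,\alpha]\odot[\beta',\sigma',\alpha']=[(\beta\odot\beta')\cdot u_B^{-1},\,\sigma\star\sigma',\,u_A\cdot(\alpha\odot\alpha')].\label{H}
\end{gather}
Note that $\alpha'\cdot\beta$ in (\ref{V2}) is a scalar, so it can be composed with 2-cells of $\calK$.
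The right-hand side of (\ref{V2}) is globular when the two vertical arrows compose to an identity.
Note also that two horizontally composable cells are either both globular or both brackets over the same arrow.
So these formulas cover all composites.

\begin{lma}\label{welldefined}
The operations {\rm(\ref{V1})}, {\rm(\ref{V2})} and {\rm(\ref{H})} are well defined, and these equations remain true when some of the brackets on the left are brackets over identities.
\end{lma}

\begin{proof}
It is immediate that (\ref{V1}) and (\ref{V2}) respect the relations (\ref{relations}).
For (\ref{H}), let $z\in Z(A)$.
By (\ref{EH}) and (\ref{interchange}) we have
\begin{gather*}
u_A\cdot((z\cdot\alpha)\odot\alpha')=z\cdot u_A\cdot(\alpha\odot\alpha')=u_A\cdot(\alpha\odot(z\cdot\alpha')),\\
(\sigma\cdot z)\star\sigma'=(\sigma\star\sigma')\cdot z=\sigma\star(\sigma'\cdot z).
\end{gather*}
So (\ref{H}) respects the first relation in each variable.
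For $z'\in Z(B)$ we have in the same way
\begin{gather*}
((\beta\cdot z')\odot\beta')\cdot u_B^{-1}=(\beta\odot\beta')\cdot u_B^{-1}\cdot z'=(\beta\odot(\beta'\cdot z'))\cdot u_B^{-1},\\
(z'\cdot\sigma)\star\sigma'=z'\cdot(\sigma\star\sigma')=\sigma\star(z'\cdot\sigma'),
\end{gather*}
so it respects the second relation too.

When all brackets on the left are over identities, (\ref{V1}), (\ref{V2}) and (\ref{H}) are equations between 2-cells of $\calB$.
The first two hold by associativity, and the third holds by (\ref{EH}) and the functoriality of $\odot$.
It remains to consider (\ref{V2}) when exactly one of $\sigma$ and $\tau$ is a scalar.
If $\sigma$ is a scalar, then by (\ref{V1}) and (\ref{relations}) the left-hand side is
$$
[\beta',\tau,\alpha'\cdot\beta\cdot\sigma\cdot\alpha]=[\beta',\tau\cdot(\alpha'\cdot\beta)\cdot\sigma,\alpha].
$$
If $\tau$ is a scalar, it is $[\beta'\cdot\tau\cdot\alpha'\cdot\beta,\sigma,\alpha]$, which is again equal to the right-hand side.
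\end{proof}

\begin{thm}\label{glue}
With these operations $\BK$ is a double category, and it is an internalization of $(\bfC,\calB)$.
The maps $\sigma\mapsto[1,\sigma,1]$ identify the endomorphism 2-cells of $\calK$ with those of $\calV(\BK)$, and they preserve identities and the operations $\cdot$ and $\star$.
\end{thm}

\begin{proof}
By Lemma \ref{welldefined} we may use (\ref{V1}), (\ref{V2}) and (\ref{H}) for all brackets.
Each axiom holds when all cells involved are globular, because $\calB$ is a bicategory.
This includes the pentagon and triangle axioms.

\emph{Vertical composition.}
By (\ref{V1}), the identity 2-cells of $\calB$ are identities, and associativity holds for a bracket and two globular cells in any order.
It holds for two brackets and a globular cell above or below them, since (\ref{V2}) does not change the outer entries.
With the globular cell $\theta$ in the middle, both composites are $[\beta',\tau\cdot(\alpha'\cdot\theta\cdot\beta)\cdot\sigma,\alpha]$.
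For three brackets, both composites are
$$
[\beta'',\,\upsilon\cdot(\alpha''\cdot\beta')\cdot\tau\cdot(\alpha'\cdot\beta)\cdot\sigma,\,\alpha].
$$
So the cells form a category.
It is clear that $L$ and $R$ are functors, and $U$ is a functor by (\ref{V2}).

\emph{Interchange.}
Consider a two by two array of composable cells.
Each row consists either of two globular cells or of two brackets over the same arrow.
If one row is globular, the interchange law follows from (\ref{V1}), (\ref{H}) and the functoriality of $\odot$ in $\calB$.
So let the top row be $[\beta_1,\sigma,\alpha_1]$, $[\beta_1',\sigma',\alpha_1']$ over $f\colon A\to B$, and let the bottom row be $[\beta_2,\tau,\alpha_2]$, $[\beta_2',\tau',\alpha_2']$ over $g\colon B\to C$.
Write $z=\alpha_2\cdot\beta_1$ and $z'=\alpha_2'\cdot\beta_1'$.
Both ways of composing the array give a bracket with outer entries $(\beta_2\odot\beta_2')\cdot u_C^{-1}$ and $u_A\cdot(\alpha_1\odot\alpha_1')$.
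If we compose the rows first, the middle entry is
$$
(\tau\star\tau')\cdot\bigl(u_B\cdot(z\odot z')\cdot u_B^{-1}\bigr)\cdot(\sigma\star\sigma')=(\tau\star\tau')\cdot(z\star z')\cdot(\sigma\star\sigma'),
$$
by (\ref{EH}).
If we compose vertically first, it is $(\tau\cdot z\cdot\sigma)\star(\tau'\cdot z'\cdot\sigma')$.
These are equal by (\ref{interchange}).

\emph{Naturality of the constraints.}
Let $\varphi=[\beta,\sigma,\alpha]\colon M\to N$, $\varphi'=[\beta',\sigma',\alpha']$ and $\varphi''=[\beta'',\sigma'',\alpha'']$ be brackets over $f\colon A\to B$.
By (\ref{triangle}) and the naturality of $a$ in $\calB$,
\begin{align*}
u_A\cdot\bigl((u_A\cdot(\alpha\odot\alpha'))\odot\alpha''\bigr)&=u_A\cdot\bigl(\alpha\odot(u_A\cdot(\alpha'\odot\alpha''))\bigr)\cdot a,\\
a\cdot\bigl(((\beta\odot\beta')\cdot u_B^{-1})\odot\beta''\bigr)\cdot u_B^{-1}&=\bigl(\beta\odot((\beta'\odot\beta'')\cdot u_B^{-1})\bigr)\cdot u_B^{-1}.
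\end{align*}
Since $\star$ is associative, this gives $a\cdot((\varphi\odot\varphi')\odot\varphi'')=(\varphi\odot(\varphi'\odot\varphi''))\cdot a$.
By the naturality of $\lambda$ in $\calB$,
$$
\lambda_N\cdot([1,U_f,1]\odot\varphi)=[\lambda_N\cdot(1\odot\beta)\cdot u_B^{-1},\,\sigma,\,u_A\cdot(1\odot\alpha)]=[\beta,\sigma,\alpha\cdot\lambda_M]=\varphi\cdot\lambda_M.
$$
The calculation for $\rho$ is symmetric.
So $\BK$ is a double category.
By construction its vertical category is $\bfC$ and its horizontal bicategory is $\calB$.

Finally, in a bracket $[\beta,\sigma,\alpha]\colon U_A\to U_B$ both $\alpha$ and $\beta$ are scalars, so it is equal to $[1,\beta\cdot\sigma\cdot\alpha,1]$.
The element $\beta\cdot\sigma\cdot\alpha$ of $K(f)$ is not changed by the relations (\ref{relations}).
So $\sigma\mapsto[1,\sigma,1]$ is a bijection.
It preserves $\cdot$ by (\ref{V2}) and $\star$ by (\ref{H}).
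\end{proof}

\begin{rmk}
This construction accounts for all globularly generated double categories, up to a quotient.
Given $\bbD$, Lemma \ref{genclosed} shows that the monoids $\Gen(f)$ form a sub 2-category $\calK$ of $\calV\bbD$.
By (\ref{vertformula}) and (\ref{horformula}), the assignment $[\beta,\sigma,\alpha]\mapsto\beta\cdot\sigma\cdot\alpha$ defines a strict double functor $\calH\bbD\,\#\,\calK\to\gamma\bbD$.
It is the identity on $\bbD_0$ and on $\calH\bbD$, and it is surjective on cells by Proposition \ref{normalform}.
\end{rmk}

\section{Internalizations}\label{intern}

By Theorem \ref{glue}, in order to internalize $(\bfC,\calB)$ it is enough to make $\bfC$ into a 2-category with the same scalars as $\calB$.
In this section we determine when that can be done, and then we consider the case of von Neumann algebras.

\subsection{The existence criterion}
The difficulty comes from retracts.
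If $rs=1_A$, then a scalar $z$ at the codomain of $s$ gives a scalar $U_r\cdot z\cdot U_s$ at $A$, and we have to decide coherently which scalar this is.
We will declare it to be trivial unless $s$ is invertible.
To carry this out we use the following class of arrows.

\begin{dfn}
An arrow $f$ in a category is \emph{split} if $f=me$, where $e$ is a split epimorphism and $m$ is a split monomorphism.
We call the codomain of $e$ a \emph{middle object} of $f$.
\end{dfn}

\begin{lma}\label{splitunique}
If $me=m'e'$ are two such factorizations, then there is an isomorphism $k$ with $e'=ke$ and $m=m'k$.
\end{lma}

\begin{proof}
Let $s$ be a section of $e$ and put $k=e's$.
Then $m'k=mes=m$.
Hence $m'ke=m'e'$, and $ke=e'$ because $m'$ is a monomorphism.
By symmetry there is an arrow $k'$ with $mk'=m'$.
Then $mk'k=m$ and $m'kk'=m'$, so $k'$ is inverse to $k$.
\end{proof}

The following is a slightly more precise form of Theorem \ref{intro-intern}.

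\begin{thm}\label{existence}
For a decorated bicategory $(\bfC,\calB)$ the following are equivalent:
\begin{enumerate}
\item it has an internalization;
\item it has a globularly generated internalization of length one;
\item the monoids $Z(A)$ and $Z(B)$ are isomorphic whenever $A$ and $B$ are isomorphic in $\bfC$.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (2) implies (1).
If $f\colon A\to B$ is an invertible vertical arrow in an internalization, then $z\mapsto U_f\cdot z\cdot U_{f^{-1}}$ is an isomorphism $Z(A)\to Z(B)$.
So (1) implies (3).

Now assume (3).
Choose a commutative monoid $Z_{[X]}$ for each isomorphism class $[X]$ of objects of $\bfC$, and choose an isomorphism $Z(X)\cong Z_{[X]}$ for each object $X$.
We define a natural system on $\bfC$ by
$$
K(f)=\begin{cases}Z_{[X]}&\mbox{if $f$ is split with middle object $X$,}\\ 0&\mbox{if $f$ is not split.}\end{cases}
$$
Say that a pair $(g,h)$ \emph{preserves} $f$ if $f$ is split, with factorization $f=me$, and moreover $gm$ is a split monomorphism and $eh$ is a split epimorphism.
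By Lemma \ref{splitunique}, neither $K(f)$ nor this condition depends on the factorization.
If $(g,h)$ preserves $f$, then $gfh=(gm)(eh)$ is split with the same middle object as $f$, and we let $w_{g,h}\colon K(f)\to K(gfh)$ be the identity map.
In all other cases we let $w_{g,h}$ be the zero map.

The map $w_{1,1}$ is always the identity.
To check that $w_{g',h'}w_{g,h}=w_{g'g,hh'}$ on $K(f)$, we may assume that $f=me$ is split.
If $g'gm$ is a split monomorphism, then so is $gm$.
If $ehh'$ is a split epimorphism, then so is $eh$.
It follows that $(g'g,hh')$ preserves $f$ if and only if $(g,h)$ preserves $f$ and $(g',h')$ preserves $gfh$.
When this is the case both sides of the equation are the identity, and otherwise both sides are zero.

Let $\calK$ be the 2-category of this natural system.
Its monoid of scalars at $A$ is $Z_{[A]}\cong Z(A)$, so $\BK$ is an internalization of $(\bfC,\calB)$ by Theorem \ref{glue}.
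Every 2-cell of $\calK$ is a column.
This is trivial for the 2-cells on an arrow that is not split.
If $f=me$ is split with middle object $X$, then $(m,e)$ preserves $1_X$, so every element of $K(f)$ is of the form $w_{m,e}(z)=U_m\cdot z\cdot U_e$ for a scalar $z$ at $X$.
Since $[\beta,\sigma,\alpha]=\beta\cdot[1,\sigma,1]\cdot\alpha$, we conclude that every cell of $\BK$ is in $V^1$.
So (2) holds.
\end{proof}

\begin{rmks}
\begin{enumerate}
\item Condition (3) is automatic when distinct objects of $\bfC$ are never isomorphic.
For instance, any monoid and any monoidal category are the vertical and horizontal parts of a double category with one object.
\item The construction of \cite{OM} requires $A\mapsto Z(A)$ to be a covariant or a contravariant functor on $\bfC$.
This forces $Z(A)$ to be a retract of $Z(B)$ whenever $A$ is a retract of $B$.
Theorem \ref{existence} shows that no condition on proper retracts is needed.
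\end{enumerate}
\end{rmks}

\subsection{Von Neumann algebras}
Let $\vN$ be the category of von Neumann algebras and normal unital $*$-homomorphisms.
Let $\calW$ be the bicategory of von Neumann algebras, Hilbert bimodules and bounded bimodule maps, with Connes fusion as composition and with $U_A=L^2A$ \cite{Brouwer,BDH}.
The bimodule endomorphisms of $L^2A$ are the multiplications by central elements of $A$.
So $Z(A)$ is the multiplicative monoid of the centre of $A$.

Isomorphic algebras have isomorphic centres, so Theorem \ref{existence} applies to $(\vN,\calW)$.
There is also an internalization that involves no choices.

\begin{cor}\label{vNexists}
The decorated bicategory $(\vN,\calW)$ has an internalization in which, for every $f\colon A\to B$, the cells $L^2A\to L^2B$ with both sides equal to $f$ are the elements of the relative commutant of $f(A)$ in $B$.
\end{cor}

\begin{proof}
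The formulas (\ref{commutant}) and (\ref{commutantops}) make sense for the arrows of $\vN$.
The operation $\cdot$ is clearly associative and unital.
The interchange law $yy'g(xx')=yg(x)y'g(x')$ holds because $y'\in K(g)$ commutes with the image of $g$.
So we obtain a 2-category $\calK$ with underlying category $\vN$, whose scalars at $A$ form the centre of $A$.
By Theorem \ref{glue}, $\calW\,\#\,\calK$ is the required internalization.
\end{proof}

We will now show that no internalization is framed.
Note that we cannot assume that the companion of $f\colon A\to B$ is the bimodule $L^2B$, since the cells of an internalization are not prescribed.
All we know about companions is what we listed in Section \ref{framed}.

We only need the algebras $\ell^\infty(I)$ for nonempty countable sets $I$, where $\calW$ has a simple description.
A bimodule $H$ from $\ell^\infty(I)$ to $\ell^\infty(J)$ is a Hilbert direct sum of Hilbert spaces $H_{ij}$, and a bimodule map is a uniformly bounded family of maps between the components.
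The unit $\ell^2(I)$ has $\CC$ on the diagonal and $0$ elsewhere, and
$$
(H\odot H')_{ik}=\bigoplus_j H_{ij}\otimes H'_{jk},
$$
with the evident constraints.

\begin{lma}\label{rowfinite}
Let $H$ be a bimodule from $\ell^\infty(I)$ to $\ell^\infty(J)$.
Suppose that there are a bimodule $H'$ and bimodule maps $\eta\colon\ell^2(I)\to H\odot H'$ and $\varepsilon\colon H'\odot H\to\ell^2(J)$ which satisfy the triangle identities.
Then $\sum_j\dim H_{ij}$ is finite for each $i\in I$.
\end{lma}

\begin{proof}
The map $\eta$ is given by vectors $\eta_{ij}\in H_{ij}\otimes H'_{ji}$, with $\sum_j\|\eta_{ij}\|^2\le\|\eta\|^2$ for each $i$.
The map $\varepsilon$ is given by functionals $\varepsilon_{ji}$ on $H'_{ji}\otimes H_{ij}$ of norm at most $\|\varepsilon\|$.
The triangle identity for $H$ says that
$$
x\mapsto(1\otimes\varepsilon_{ji})(\eta_{ij}\otimes x)
$$
is the identity on $H_{ij}$.
This operator is a composite of two Hilbert--Schmidt operators, whose Hilbert--Schmidt norms are $\|\varepsilon_{ji}\|$ and $\|\eta_{ij}\|$.
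The square of the Hilbert--Schmidt norm of the identity is the dimension, so $\dim H_{ij}\le\|\varepsilon\|^2\|\eta_{ij}\|^2$.
Summing over $j$ gives $\sum_j\dim H_{ij}\le\|\varepsilon\|^2\|\eta\|^2$.
\end{proof}

\begin{thm}\label{notframed}
No internalization of $(\vN,\calW)$ is a framed bicategory.
\end{thm}

\begin{proof}
Suppose that there is a framed internalization.
A function $\phi\colon J\to I$ between nonempty countable sets induces an arrow $\ell^\infty(I)\to\ell^\infty(J)$ in $\vN$.
Let $P(\phi)$ be the $I\times J$ matrix of dimensions of the components of its companion.
By Lemma \ref{rowfinite}, the entries of $P(\phi)$ are natural numbers and each row has only finitely many nonzero entries.
Since companions respect identities and composition up to isomorphism, $P$ sends identity functions to identity matrices and
$$
P(\phi\psi)=P(\phi)P(\psi).
$$

Write $[n]=\{1,\ldots,n\}$ and let $n\ge 5$.
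For a permutation $\pi$ of $[n]$, both $P(\pi)$ and its inverse have natural numbers as entries, so $P(\pi)$ is a permutation matrix.
This gives a new action of the alternating group $\Alt_n$ on $[n]$, and we claim that it is transitive.
Let $\iota\colon[n-1]\to[n]$ be the inclusion, let $\kappa\colon[n]\to[n-1]$ be its retraction with $\kappa(n)=n-1$, and let $\pi$ be a 3-cycle with $\pi(n)=1$.
The image of $\pi\iota$ contains both $n-1$ and $n$.
So $\kappa\pi\iota$ is not injective, and it factors through $[n-2]$.
Hence $P(\kappa\pi\iota)$ has rank at most $n-2$, whereas $P(\kappa\iota)$ is the identity matrix of size $n-1$.
So $P(\pi)$ is not the identity and the action is not trivial.
Since $\Alt_n$ is simple, it acts faithfully on some orbit.
That orbit has at least $n$ elements, because $(n-1)!<n!/2$.
This proves the claim.

Let $t_I\colon I\to[1]$ be the unique function.
The row vector $P(t_{[n]})$ is nonzero, because $t_{[n]}$ has a section.
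It satisfies $P(t_{[n]})P(\pi)=P(t_{[n]})$ for all permutations $\pi$.
By the claim its entries are all equal, so they are all positive.

The row vector $P(t_{\NN})$ has finite support $F\subseteq\NN$, and this set does not depend on $n$.
Choose a surjection $\phi\colon\NN\to[n]$ with a section $\psi$.
We have $P(t_{\NN})=P(t_{[n]})P(\phi)$.
Since the entries of $P(t_{[n]})$ are positive and those of $P(\phi)$ are nonnegative, all columns of the matrix $P(\phi)$ outside $F$ are zero.
But $P(\phi)P(\psi)$ is the identity matrix of size $n$, so $n\le|F|$.
This holds for every $n\ge 5$, which is a contradiction.
\end{proof}

Corollary \ref{vNexists} and Theorem \ref{notframed} together prove Theorem \ref{intro-vN}.

\section{Conclusions}\label{conc}

We have seen that the horizontal bicategory and the vertical 2-category of a double category can be chosen independently, as far as endomorphism 2-cells are concerned, provided that they have the same scalars.
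The length is an invariant of the vertical 2-category, and it takes only the values one and two.
Being framed places no restriction on the vertical 2-category, and for this reason it has no effect on the length.
It does place a strong restriction on the horizontal bicategory, as the von Neumann algebras show.

The internalization of $(\vN,\calW)$ in Corollary \ref{vNexists} contains only cells with equal sides, apart from the globular ones, and its cells carry no norm.
It would be interesting to know whether there is an internalization with Banach spaces of cells that contains the double category of finite index homomorphisms obtained from \cite{BDH}.
One may also ask for a version of Theorem \ref{criterion} for $n$-fold categories, where cells can be composed in more than two directions.
We do not know how the bound on the length grows with $n$.

\end{document}
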